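\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\loc}{loc}
\newcommand{\Fc}{F^{\mathrm{cyc}}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\Fnr}{F_v^{\mathrm{nr}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\MHG}{\mathfrak M_H(\Sigma)}
\newcommand{\Si}{\Sel(E/F_\infty)}
\newcommand{\Sc}{\Sel(E/\Fc)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
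\newtheorem*{remark*}{Remark}

\begin{document}

\title[Euler characteristics and extended Selmer groups]{Generalised Euler characteristics and extended Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$, with good ordinary reduction above an odd prime $p$. A theorem of Zerbes compares the generalised Euler characteristics of the Selmer groups of $E$ over an admissible $p$-adic Lie extension of $F$ and over the cyclotomic $\Zp$-extension. We give a short proof. An extension of the Selmer group by local torsion points descends exactly between the two fields, and this reduces the theorem to computing ordinary Euler characteristics of groups of torsion points. No Akashi series or structure theory of Iwasawa modules is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

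\subsection{Statement of the main results}

Euler characteristics are among the few invariants of Selmer groups that can be computed exactly in non-commutative Iwasawa theory. For elliptic curves of arbitrary rank, Zerbes \cite[Theorem 1.1]{Z09} reduced their computation to the cyclotomic case, extending results of \cite{CSS} and \cite{Z04}. This paper gives a simpler proof of her theorem.

Fix a number field $F$ and an odd prime $p$. Let $\Fc/F$ be the cyclotomic $\Zp$-extension, with Galois group $\Gamma$. Let $F_\infty/F$ be an \emph{admissible} $p$-adic Lie extension: it is Galois, contains $\Fc$ and ramifies at finitely many primes, and $\Sigma=\Gal(F_\infty/F)$ is a $p$-adic Lie group without elements of order $p$. Set $H=\Gal(F_\infty/\Fc)$. As in \cite{CFKSV}, a finitely generated $\Lambda(\Sigma)$-module $M$ belongs to $\MHG$ if $M/M(p)$ is finitely generated over $\Lambda(H)$.

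Let $E/F$ be an elliptic curve, and let $\calC(E/F_\infty)$ be the Pontryagin dual of its $p$-primary Selmer group $\Si$. For a prime $w$ of $F_\infty$ above a prime $v$ of $F$, write $k_{\infty,w}$ for the residue field, $H_w$ for the decomposition group in $H$, and $\tilde E_v$ for the reduction of $E$. The two finiteness conditions of \cite{Z09} are as follows.
\begin{itemize}
\item (Fin$_{glob}$) All the groups $H^i(H,E_{p^\infty}(F_\infty))$ are finite.
\item (Fin$_{loc}$) For each $v\mid p$, all the groups $H^i(H_w,\tilde E_{v,p^\infty}(k_{\infty,w}))$ are finite.
\end{itemize}
The generalised Euler characteristic $\chi$ is recalled in Section~\ref{sec:EC}.

\begin{thm}[Zerbes]\label{main}
Suppose that $E$ has good ordinary reduction at every prime above $p$, that $\calC(E/F_\infty)\in\MHG$, and that {\rm(Fin$_{glob}$)} and {\rm(Fin$_{loc}$)} hold. If either the $\Sigma$-module $\Si$ or the $\Gamma$-module $\Sc$ has finite generalised Euler characteristic, then so does the other, and
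\[
\chi\big(\Sigma,\Si\big)=\chi\big(\Gamma,\Sc\big)\times\Big|\prod_{v\in\fM}L_v(E,1)\Big|_p .
\]
The set $\fM$ consists of the primes $v\nmid p$ with infinite inertia group in $\Sigma$, and $L_v(E,s)$ is the Euler factor at $v$.
\end{thm}

\begin{remark*}
The statement in \cite{Z09} also assumes that $p\geq5$ and that the $p$-primary part of the Tate--Shafarevich group of $E/F$ is finite. Neither assumption is needed below. Criteria for (Fin$_{glob}$) and (Fin$_{loc}$) are the subject of a separate result, \cite[Theorem 1.2]{Z09}, which we do not revisit.
\end{remark*}

The proof in \cite{Z09} introduces a large Selmer group over $\Fc$ and studies the kernel and cokernel of its map to $\Si^H$. It then controls each $H^i(H,\Si)$ through global and local spectral sequences, and uses Akashi series to discard finite errors. The function field analogue in \cite{DKLL} also proceeds through the $H$-invariants of the Selmer group. Formulae for the Akashi series were later proved under other hypotheses by Zerbes \cite{Z11} and, without the large Selmer group, by Lim \cite[\S4.3]{Lim}. These determine the Euler characteristics when they exist, but an Akashi series does not in general decide whether they exist.

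We make no direct comparison between the two Selmer groups. For $\cF=\Fc$ and $\cF=F_\infty$ we use instead an extension
\[
0\to W(\cF)\to R(\cF)\to\Sel(E/\cF)\to0,
\]
defined in Section~\ref{sec:ext}, in which $W(\cF)$ consists of local torsion points modulo global ones. The middle term descends with no error at all.

\begin{thm}\label{control}
Suppose that $E$ has good ordinary reduction at every prime above $p$ and that $\calC(E/F_\infty)\in\MHG$. Then $R(F_\infty)^H\cong R(\Fc)$ as $\Gamma$-modules, and $H^i(H,R(F_\infty))=0$ for all $i\geq1$.
\end{thm}

Theorem~\ref{main} follows by computing the ordinary Euler characteristic of $W(\cF)$.

The module $R(\cF)$ is an extended Selmer group in the sense of Nekov\'a\v r \cite{Nek}. Descent for the underlying Selmer complexes is due to him and, in the non-commutative setting, to Fukaya and Kato \cite{FK}. Burns and Venjakob \cite{BV} studied generalised Euler characteristics of complexes by means of Bockstein maps, and Greenberg \cite{Gr} proved related projectivity results for non-primitive Selmer groups over finite extensions of $\Fc$. The closest argument in outline is Kataoka's proof of Kida's formula \cite{Kat}, where a Selmer complex descends exactly and the corrections to $\lambda$-invariants come from global and local $H^0$'s. Proposition~\ref{vanishing} is also known (see \cite{CSS,HV,Z04}); we include a full proof, which is an elementary form of the usual argument with universal norms. Our contribution is the deduction of Theorem~\ref{main}, including its finiteness assertion, from these ideas and Lemma~\ref{mult}.

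\subsection{Notation}

From now on $E$ has good ordinary reduction above $p$, and $\calC(E/F_\infty)\in\MHG$. The letter $\cF$ stands for either $\Fc$ or $F_\infty$, and $\Omega=\Gal(\cF/F)$. The letter $K$ stands for a finite extension of $F$ inside $F_\infty$, and $K_n$ is the $n$th layer of the $\Zp$-extension $\Kc=K\Fc$ of $K$.

Let $S$ be a finite set of finite primes of $F$ which contains the primes above $p$, the primes of bad reduction and the primes ramified in $F_\infty$. We enlarge it if necessary so that $S_0=\{v\in S:v\nmid p\}$ is non-empty. Let $F_S$ be the maximal extension of $F$ unramified outside $S$ and the infinite places. Put $G_S(L)=\Gal(F_S/L)$ for $F\subset L\subset F_S$, and $G_S=G_S(F)$.

For each $v\in S$ fix an embedding $\bar F\to\bar F_v$. It determines a homomorphism $G_v=\Gal(\bar F_v/F_v)\to G_S$, a prime $w$ of $\cF$, the field $\cF_w=\cF F_v$, and the decomposition group $\Omega_w=\Gal(\cF_w/F_v)$. Put
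\[
A=E_{p^\infty},\qquad
A_v=\begin{cases}\tilde E_{v,p^\infty}&\text{if }v\mid p,\\ A&\text{if }v\in S_0.\end{cases}
\]
Reduction, or the identity, gives a $G_v$-map $A\to A_v$. The invariants of a Galois module $M$ over a field $L$ are denoted by $M(L)$.

For an abelian group $M$, we write $M(p)$ for its $p$-primary part and $T_pM=\Hom(\Qp/\Zp,M)$. The functor $T_p$ is left exact and kills finite groups. Pontryagin duals are denoted by $M^\vee$, and $\Lambda(G)=\Zp[[G]]$. Compact $p$-adic Lie groups are topologically finitely generated, and have finite $p$-cohomological dimension if they have no element of order $p$ \cite{Laz,Ser}.

\section{Preliminaries}

\subsection{The Selmer group}\label{sec:Sel}

Put $J_v(K)=\bigoplus_{u\mid v}H^1(K_u,E)(p)$. The Selmer group $\Sel(E/K)$ is the kernel of the localisation map
\[
\lambda(K):H^1(G_S(K),A)\to\bigoplus_{v\in S}J_v(K).
\]
Over infinite extensions, $J_v$, $\lambda$ and $\Sel$ are defined by direct limits. The compact Selmer group is $\fS(K)=\varprojlim_m\Sel^{(p^m)}(E/K)$, where $\Sel^{(p^m)}(E/K)$ is the inverse image of $\Sel(E/K)$ in $H^1(G_S(K),E_{p^m})$. The map $\Sel^{(p^m)}(E/K)\to\Sel(E/K)$ has kernel $A(K)/p^m$, so there is an exact sequence
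\begin{equation}\label{compact}
0\to A(K)\to\fS(K)\to T_p\Sel(E/K),
\end{equation}
compatible with corestriction.

We shall use the following classical results.

\begin{enumerate}
\item[(A)] \emph{Cohomological dimension} \cite[(7.1.8), (8.3.18)]{NSW}. The groups $G_S$ and $G_v$ have $\cd_p\leq2$. Since $p^\infty$ divides $[\cF_w:F_v]$, we have $\cd_p\Gal(\bar F_v/\cF_w)\leq1$.

\item[(B)] \emph{Kummer theory.} The maps from $H^1(\cF_w,A)$ to $H^1(\cF_w,E)(p)$ and to $H^1(\cF_w,A_v)$ are surjective and have the same kernel. For $v\nmid p$ this holds because $E(\cF_w)\otimes\Qp/\Zp=0$. For $v\mid p$ it is due to Coates and Greenberg \cite[Propositions 4.3 and 4.8]{CG}, the field $\cF_w\supset\Fc_w$ being deeply ramified.

\item[(C)] \emph{Duality} \cite[Chapter I]{Mil}, \cite[Chapter 1]{CS}. Locally, $H^1(F_v,E)\cong E(F_v)^\vee$ and $H^2(F_v,A)=0$. Globally, there is the Cassels--Poitou--Tate exact sequence
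\[
H^1(G_S(K),A)\xrightarrow{\lambda(K)}\bigoplus_{v\in S}J_v(K)\to\fS(K)^\vee\to H^2(G_S(K),A)\to0 .
\]
It is functorial in $K$, for restriction on the cohomology groups and the dual of corestriction on $\fS(K)^\vee$.

\item[(D)] \emph{Imai's theorem} \cite{Imai}. Since $E$ has good reduction above $p$, the group $A(\Kc)$ is finite.
\end{enumerate}

\subsection{The category $\MHG$}

The hypothesis $\calC(E/F_\infty)\in\MHG$ enters only through the next lemma.

\begin{lem}\label{fg}
For every $K$, the $\Zp$-module $T_p\Sel(E/\Kc)$ is finitely generated.
\end{lem}

\begin{proof}
The group $U=\Gal(F_\infty/\Kc)$ is open in $H$. Restriction gives an exact sequence
\[
0\to D\to\Sel(E/\Kc)\to\Si^U,\qquad D\subset H^1(U,A(F_\infty)).
\]
If $U$ has $r$ topological generators, then $D$ is a subquotient of $A^r$, so $T_pD$ is finitely generated.

By Pontryagin duality, $T_p(\Si^U)$ is the group of continuous $U$-invariant homomorphisms from $\calC=\calC(E/F_\infty)$ to $\Zp$. Such a homomorphism kills $\calC(p)$, so it is determined by its values on a finite set of $\Lambda(U)$-generators of $\calC/\calC(p)$. Hence $T_p(\Si^U)$ is finitely generated too, and the lemma follows from the left exactness of $T_p$.
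\end{proof}

\begin{prop}\label{vanishing}
The map $\lambda(\cF)$ is surjective, and $H^2(G_S(\cF),A)=0$.
\end{prop}

\begin{proof}
Take the direct limit of the sequence in (C) over $K\subset\cF$. We have to show that $\varprojlim_K\fS(K)=0$, the limit being under corestriction. As $\cF$ contains $\Kc$ whenever it contains $K$, it suffices to show that $\varprojlim_n\fS(K_n)=0$ for each $K$. By \eqref{compact}, this will follow if $\varprojlim_nM_n=0$ both for $M_n=A(K_n)$ and for $M_n=T_p\Sel(E/K_n)$.

In both cases restriction makes $(M_n)$ an increasing chain of submodules of one finitely generated $\Zp$-module. In the first case that module is $A(\Kc)$, by (D). In the second it is $T_p\Sel(E/\Kc)$, by Lemma~\ref{fg}; restriction is injective here because the kernel of $\Sel(E/K_n)\to\Sel(E/\Kc)$ lies in the finite group $H^1(\Gal(\Kc/K_n),A(\Kc))$.

The chain therefore stabilises. Restriction from $K_n$ to $K_{n+k}$ followed by corestriction is multiplication by $p^k$. So for large $n$, the corestriction $M_{n+k}\to M_n$ has image $p^kM_n$ for all $k$. Since $\bigcap_kp^kM_n=0$, the inverse limit vanishes.
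\end{proof}

\subsection{Generalised Euler characteristics}\label{sec:EC}

All modules in this section are discrete and $p$-primary. If $G$ is a profinite group with $\cd_pG<\infty$, a $G$-module $X$ has \emph{finite Euler characteristic} if every $H^i(G,X)$ is finite. In that case $\chi(G,X)=\prod_i\#H^i(G,X)^{(-1)^i}$. This quantity is multiplicative in short exact sequences.

Suppose also that $G$ has a closed normal subgroup $N$ with $\Delta=G/N\cong\Zp$, and fix a topological generator of $\Delta$. As $\cd_p\Delta=1$, Hochschild--Serre gives exact sequences
\begin{equation}\label{HS}
0\to H^{i-1}(N,X)_\Delta\to H^i(G,X)\to H^i(N,X)^\Delta\to0 .
\end{equation}
Using the natural map from invariants to coinvariants, define
\[
d_i:H^i(G,X)\to H^i(N,X)^\Delta\to H^i(N,X)_\Delta\to H^{i+1}(G,X).
\]
These maps make $H^\bullet(G,X)$ a bounded complex, functorially in $X$.

\begin{definition}[{\cite{Z09}}]
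If the cohomology groups $\mathfrak H_i$ of this complex are all finite, then $X$ has \emph{finite generalised Euler characteristic}, and $\chi(G,X)=\prod_i(\#\mathfrak H_i)^{(-1)^i}$.
\end{definition}

For a bounded complex of finite groups, the alternating product of the orders is unchanged on passing to cohomology. Hence the two meanings of $\chi(G,X)$ agree when both apply. In Theorem~\ref{main}, the pair $(G,N)$ is $(\Sigma,H)$ or $(\Gamma,1)$.

\begin{lem}\label{one}
If every $H^i(N,X)$ is finite, then $X$ has finite Euler characteristic and $\chi(G,X)=1$.
\end{lem}

\begin{proof}
The invariants and coinvariants of the finite $\Delta$-module $H^i(N,X)$ have the same order $h_i$. By \eqref{HS} we have $\#H^i(G,X)=h_{i-1}h_i$, and the alternating product telescopes.
\end{proof}

The generalised Euler characteristic does not behave well in arbitrary short exact sequences; see Venjakob's example in \cite[\S2.3]{Z09}. The following case is all we need.

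\begin{lem}\label{mult}
Let $0\to W\to Y\to X\to0$ be an exact sequence of $G$-modules in which $W$ has finite Euler characteristic. Then $Y$ has finite generalised Euler characteristic if and only if $X$ does, and in that case $\chi(G,Y)=\chi(G,W)\chi(G,X)$.
\end{lem}

\begin{proof}
Let $P^\bullet$, $I^\bullet$ and $Q^\bullet$ be the kernel, image and cokernel of the map of complexes $H^\bullet(G,Y)\to H^\bullet(G,X)$. The long exact sequence of $G$-cohomology gives exact sequences
\[
0\to Q^{i-1}\to H^i(G,W)\to P^i\to0,
\]
so $P^\bullet$ and $Q^\bullet$ are bounded complexes of finite groups. Now take the long exact sequences attached to
\[
0\to P^\bullet\to H^\bullet(G,Y)\to I^\bullet\to0,\qquad
0\to I^\bullet\to H^\bullet(G,X)\to Q^\bullet\to0 .
\]
They give the equivalence, and also
\[
\frac{\chi(G,Y)}{\chi(G,X)}=\prod_i\Big(\frac{\#P^i}{\#Q^i}\Big)^{(-1)^i}
=\prod_i\big(\#P^i\cdot\#Q^{i-1}\big)^{(-1)^i}=\chi(G,W).\qedhere
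\]
\end{proof}

\subsection{The extended Selmer group $R(\cF)$}\label{sec:ext}

For an abelian group $M$, let $\Map(\Omega,M)$ be the coinduced $\Omega$-module of locally constant functions $\Omega\to M$, with $(gf)(x)=f(xg)$. If $M$ is a discrete module for $G_S$ or $G_v$, that group also acts on $\Map(\Omega,M)$, by $(\sigma f)(x)=\sigma\big(f(\sigma^{-1}x)\big)$. The two actions commute. Shapiro's lemma gives isomorphisms of $\Omega$-modules
\begin{align*}
H^i(G_S,\Map(\Omega,A))&\cong H^i(G_S(\cF),A),\\
H^i(G_v,\Map(\Omega,A_v))&\cong\Coind_{\Omega_w}^{\Omega}H^i(\cF_w,A_v)
=\varinjlim_{K\subset\cF}\bigoplus_{u\mid v}H^i(K_u,A_v),
\end{align*}
compatible with localisation. (They are the direct limits of the usual isomorphisms for finite Galois extensions $K/F$.) The last group is $J_v(\cF)$ for $i=1$, by (B), and is zero for $i\geq2$, by (A).

Let $C(\cF)$ be the shifted mapping cone of localisation on continuous cochains:
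\[
C^n(\cF)=C^n\big(G_S,\Map(\Omega,A)\big)\oplus\bigoplus_{v\in S}C^{n-1}\big(G_v,\Map(\Omega,A_v)\big),
\]
with differential $\partial(a,b)=(\partial a,\loc(a)-\partial b)$. Here $\loc$ is induced by the maps $G_v\to G_S$ and $A\to A_v$. This is a complex of discrete $p$-primary $\Omega$-modules in degrees $n\geq0$.

\begin{definition}
The \emph{extended Selmer group} is $R(\cF)=H^1(C(\cF))$. We write $W(\cF)$ for the cokernel of the localisation map in degree zero, so that
\begin{equation}\label{W}
0\to A(\cF)\to\bigoplus_{v\in S}\Coind_{\Omega_w}^{\Omega}A_v(\cF_w)\to W(\cF)\to0
\end{equation}
is exact. The first map is injective because $S_0\neq\emptyset$.
\end{definition}

\begin{lem}\label{degreeone}
We have $H^n(C(\cF))=0$ for $n\neq1$, and there is an exact sequence of $\Omega$-modules
\begin{equation}\label{R}
0\to W(\cF)\to R(\cF)\to\Sel(E/\cF)\to0 .
\end{equation}
\end{lem}

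\begin{proof}
Write $\loc^n$ for the map induced by $\loc$ on $H^n$. The long exact sequence of the cone gives
\[
0\to\operatorname{coker}(\loc^{n-1})\to H^n(C(\cF))\to\ker(\loc^n)\to0 .
\]
The map $\loc^0$ is injective with cokernel $W(\cF)$. The map $\loc^1=\lambda(\cF)$ has kernel $\Sel(E/\cF)$, and is surjective by Proposition~\ref{vanishing}. For $n\geq2$, the source and target of $\loc^n$ vanish by Proposition~\ref{vanishing} and (A).
\end{proof}

\section{Local results}

The Euler factors in Theorem~\ref{main} come from the following standard computation.

\begin{lem}\label{local}
For $v\in S_0$, the $\Omega_w$-module $A(\cF_w)$ has finite Euler characteristic, and
\[
\chi\big(\Omega_w,A(\cF_w)\big)=
\begin{cases}
1&\text{if the inertia group of $v$ in $\Omega$ is infinite,}\\
|L_v(E,1)|_p&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
If a closed normal subgroup $N$ of a profinite group $G$ has order prime to $p$, then $H^i(G/N,X^N)\cong H^i(G,X)$ for every discrete $p$-primary $X$. We use this in both cases. Let $\Fnr$ be the maximal unramified extension of $F_v$. Since $v\nmid p$, the field $\Fc_w$ is the unramified $\Zp$-extension of $F_v$, so $[\Fnr:\Fc_w]$ is prime to $p$.

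Suppose that the inertia group $I\subset G_v$ has infinite image in $\Omega$. This image is a $p$-adic Lie group, so its Sylow $p$-subgroups are infinite. Those of $I$ are isomorphic to $\Zp$, and therefore inject into $\Omega$. Thus, for $N=\Gal(\bar F_v/\cF_w)$, the group $N\cap I$ has order prime to $p$. So does $N/(N\cap I)\subset\Gal(\Fnr/\Fc_w)$. It follows that $H^i(\Omega_w,A(\cF_w))\cong H^i(F_v,A)$. By (A) and (C) these groups vanish for $i\geq2$, and $H^1(F_v,A)=H^1(F_v,E)(p)$ is dual to the $p$-adic completion of $E(F_v)$. As $v\nmid p$, that completion is the finite group $H^0(F_v,A)$. Hence the Euler characteristic is $1$.

Now suppose that the image of $I$ is finite. Its order is prime to $p$, as $\Omega$ has no element of order $p$. So both $\cF_w$ and $\Fnr$ have degree prime to $p$ over $\Fc_w$, and
\[
H^i\big(\Omega_w,A(\cF_w)\big)\cong H^i\big(\Gamma_w,A(\Fc_w)\big)\cong H^i\big(\Gal(\Fnr/F_v),A(\Fnr)\big).
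\]
Let $k_v$ be the residue field of $F_v$, and let $\tilde E_{\rm ns}$ be the smooth locus of $\tilde E_v$. The points with non-singular reduction have finite index in $E(\Fnr)$, and they map onto $\tilde E_{\rm ns}(\bar k_v)$ with uniquely $p$-divisible kernel \cite[VII.2, VII.6]{Sil}. Hence $B=\tilde E_{\rm ns}(\bar k_v)(p)$ is a submodule of finite index in $A(\Fnr)$. Finite modules for $\Gal(\Fnr/F_v)\cong\hat\ZZ$ have Euler characteristic $1$, so we may replace $A(\Fnr)$ by $B$.

The endomorphism $\mathrm{Frob}_v-1$ of $B$ has the finite kernel $\tilde E_{\rm ns}(k_v)(p)$. Since $B$ is divisible of finite corank, it is also surjective. The Euler characteristic is therefore $\#\tilde E_{\rm ns}(k_v)(p)$. This equals $|L_v(E,1)|_p$, because $L_v(E,1)=\#k_v/\#\tilde E_{\rm ns}(k_v)$.
\end{proof}

\section{Global results}

\subsection{Cohomology of $R(F_\infty)$}

\begin{proof}[Proof of Theorem~\ref{control}]
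By Lemma~\ref{degreeone}, the differential embeds $C^0(\cF)$ in $C^1(\cF)$, and
\begin{equation}\label{resolution}
C^1(\cF)/C^0(\cF)\to C^2(\cF)\to C^3(\cF)\to\cdots
\end{equation}
is a resolution of $R(\cF)$.

A continuous cochain with values in $\Map(\Sigma,M)$ is the same thing as a locally constant function from $\Sigma$ to the group of continuous $M$-valued cochains. So each $C^n(F_\infty)$ is a coinduced $\Sigma$-module, and hence is acyclic for the closed subgroup $H$ \cite[\S I.3]{NSW}. Moreover $\Map(\Sigma,M)^H=\Map(\Gamma,M)$, so $C(F_\infty)^H=C(\Fc)$ as complexes of $\Gamma$-modules. It follows that $C^1(F_\infty)/C^0(F_\infty)$ is also $H$-acyclic, with invariants $C^1(\Fc)/C^0(\Fc)$.

Thus \eqref{resolution} for $F_\infty$ is an $H$-acyclic resolution of $R(F_\infty)$, and its $H$-invariants compute $H^\bullet(H,R(F_\infty))$. These invariants form the complex \eqref{resolution} for $\Fc$, which is a resolution of $R(\Fc)$.
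\end{proof}

\subsection{Calculation of $\chi\big(\Sigma,\Si\big)$}

\begin{proof}[Proof of Theorem~\ref{main}]
We first compute the Euler characteristic of $W(\cF)$. Lemma~\ref{one} gives
\begin{equation}\label{trivial}
\chi\big(\Omega,A(\cF)\big)=1,\qquad\chi\big(\Omega_w,A_v(\cF_w)\big)=1\quad(v\mid p),
\end{equation}
with all the cohomology groups finite. For $\cF=F_\infty$ we apply it with $N=H$ and $N=H_w$, and its hypothesis is (Fin$_{glob}$) and (Fin$_{loc}$) respectively. For $\cF=\Fc$ we apply it with $N=1$. The modules themselves are then finite, by (D) and because $\Fc_w$ has finite residue field when $v\mid p$.

By \eqref{W}, Shapiro's lemma, \eqref{trivial} and Lemma~\ref{local}, both modules $W(\cF)$ have finite Euler characteristic, and
\[
\chi\big(\Sigma,W(F_\infty)\big)=\prod_{v\in S_0\setminus\fM}|L_v(E,1)|_p,\qquad
\chi\big(\Gamma,W(\Fc)\big)=\prod_{v\in S_0}|L_v(E,1)|_p .
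\]

Next, by Theorem~\ref{control} and \eqref{HS}, the complexes $H^\bullet(\Sigma,R(F_\infty))$ and $H^\bullet(\Gamma,R(\Fc))$ coincide: each is the natural map $R(\Fc)^\Gamma\to R(\Fc)_\Gamma$, placed in degrees $0$ and $1$. Apply Lemma~\ref{mult} to \eqref{R} for both fields. It shows that if one of the four modules
\[
\Si,\qquad R(F_\infty),\qquad R(\Fc),\qquad\Sc
\]
has finite generalised Euler characteristic, then all of them do, and that in this case
\[
\chi\big(\Sigma,\Si\big)\,\chi\big(\Sigma,W(F_\infty)\big)=\chi\big(\Gamma,\Sc\big)\,\chi\big(\Gamma,W(\Fc)\big).
\]
Cancelling the factors at $S_0\setminus\fM$ gives the formula.
\end{proof}

\begin{remark*}
The conditions (Fin$_{glob}$) and (Fin$_{loc}$) were used only in \eqref{trivial}. Suppose merely that $A(F_\infty)$ has finite $\Sigma$-Euler characteristic, and that $A_v(F_{\infty,w})$ has finite $\Sigma_w$-Euler characteristic for each $v\mid p$. The same proof then gives Theorem~\ref{main} with the right-hand side multiplied by
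\[
\chi\big(\Sigma,A(F_\infty)\big)\prod_{v\mid p}\chi\big(\Sigma_w,A_v(F_{\infty,w})\big)^{-1}.
\]
\end{remark*}

\end{document}
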